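\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sect}[1]{\par\bigskip\noindent{\large\bfseries #1}\par\nobreak\smallskip}
\newcommand{\subsect}[1]{\par\medskip\noindent{\bfseries #1}\par\nobreak\smallskip}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bfseries #1.}\ \itshape}{\par\medskip}
\newenvironment{rem}[1]{\par\medskip\noindent{\bfseries #1.}\ }{\par\medskip}

\title[Lacunary monomials along an algebraic curve]
{On the linear independence of lacunary monomials along an algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Brownawell--Masser and Voloch, a minimal vanishing sum of $n$ units on an affine curve has height $O(n^2)$. The true order is expected to be linear in $n$. For units in a fixed group with two generators, on an arbitrary complex curve, we prove a linear bound for a harmonic mean of the degrees of their ratios. This determines the order of the critical exponent for Fermat equations in such a group: the $k$-th powers of $n$ distinct monomials are linearly independent when $k>C\sqrt n$, and can be dependent when $k\le c\sqrt n$. The classical bound requires $k$ of order $n^{3/2}$. The main tool is a non vanishing criterion for Wronskians with constants independent of the number of functions. The linear bound for the height itself remains open.

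\smallskip\noindent
{\sc Keywords.} Unit equation, Fermat equation, Wronskian, lacunary polynomial, Darboux transformation, Leja sequence, logarithmic Gauss map.

\smallskip\noindent
{\sc MSC classification 2020.} 11D41, 14H05, 34M10
\end{abstract}

\maketitle

\sect{0. Introduction and main definitions}

This paper deals with linear relations between units of an affine curve, and with the way in which the size of a relation depends on its number of terms. Throughout, $Y$ is a smooth connected complex projective curve of genus $g$.

\begin{stmt}{0.1. Definition}
Let $S\subset Y$ be finite. An $S$-unit is a rational function $u\ne0$ on $Y$ without zeros or poles outside $S$. We write $\deg u$ for the degree of its divisor of poles. A relation $u_1+\cdots+u_n=0$ is minimal if no proper non empty subsum vanishes.
\end{stmt}

Brownawell--Masser [BM86] and Voloch [Vol85] bounded the height of a minimal relation between $S$-units. Their estimate gives
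\[
\max_{i,j}\,\deg(u_j/u_i)\le\frac{(n-1)(n-2)}2\,\big(|S|+\max(2g-2,0)\big).
\tag{0.2}
\]
The quadratic factor is the weight of a Wronskian, viewed as a logarithmic jet differential. The examples and the $n$-conjecture of Browkin--Brzezi\'nski [BB94] suggest that it is much too large.

\begin{stmt}{0.3. Problem}
Can the quadratic factor in $(0.2)$ be replaced by one that is linear in $n$\,?
\end{stmt}

We do not solve Problem 0.3 in this form. We prove the linear bound for a harmonic mean instead of the maximum, in a group with two generators, and with a constant depending on the group. This is enough to settle, up to a constant factor, the corresponding question for Fermat equations.

\begin{stmt}{0.4. Definition}
Fix rational functions $x,y$ on $Y$ that are multiplicatively independent modulo constants. For $a=(a',a'')$ we put $|a|=\max(|a'|,|a''|)$, and for $a\in\bZ^2$ we call $e_a=x^{a'}y^{a''}$ a monomial. We denote by $\Omega\subset Y$ the set of points at which $x,y$ are finite and non zero, and at which $dx/x$ and $dy/y$ are linearly independent over $\bR$.
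\end{stmt}

The set $\Omega$ is open and dense, see \S\,3.B. It is the locus where the amoeba map $(\log|x|,\log|y|)$ is a local diffeomorphism, cf.\ [Mik00]. Our main result is

\begin{stmt}{0.5. Theorem}
For every non empty compact set $K\subset\Omega$ there is a constant $c>0$ with the following property. Let $n\ge1$, and let $a_1,\ldots,a_n\in\bZ^2$ be distinct points such that
\[
\sum_{j\ne i}\frac1{|a_j-a_i|}\le c,\qquad 1\le i\le n.
\]
Then every non trivial linear combination of $e_{a_1},\ldots,e_{a_n}$ vanishes to order at most $n-1$ at each point of $K$. In particular, these monomials are linearly independent.
\end{stmt}

\begin{stmt}{0.6. Corollary}
There is a constant $C=C(Y,x,y)$ such that any $n\ge2$ distinct, linearly dependent monomials $u_1,\ldots,u_n$ have the following properties.

\smallskip
\noindent{\rm(a)} For some index $i$, the harmonic mean of the $n-1$ numbers $\deg(u_j/u_i)$, $j\ne i$, is at most $Cn$.

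\noindent{\rm(b)} We have $\deg(u_j/u_i)\le C\sqrt n$ for some $i\ne j$.

\noindent{\rm(c)} If every $u_j$ is the $k$-th power of a monomial, then $k\le C\sqrt n$.

\smallskip\noindent
For every $(Y,x,y)$, each of the three bounds is optimal up to the value of $C$.
\end{stmt}

Part (c) can be read as a statement on sparse multiples of a polynomial. In that form it holds in any number of variables.

\begin{stmt}{0.7. Corollary}
Let $f\in\bC[z_1^{\pm1},\ldots,z_m^{\pm1}]$ be irreducible, and assume that its exponents do not lie on one line. Let $N_f(k)$ be the least number of terms of a Laurent polynomial $F\ne0$ such that $f$ divides $F(z_1^k,\ldots,z_m^k)$. Then $N_f(k)\ge c_fk^2$ for some $c_f>0$ and all $k\ge1$. When $m=2$ we also have $N_f(k)\le C_fk^2$.
\end{stmt}

We now compare these statements with earlier work. Estimate (0.2), applied to a minimal subsum and combined with the pigeonhole principle, gives the orders $n^2$ in 0.6\,(a), $n^{3/2}$ in 0.6\,(b,c), and $k^{2/3}$ in 0.7 for $m=2$. We know of no better published bounds for a general curve. For the line $x+y=1$, linear degree bounds are due to D'Angelo--Kos--Riehl [DKR03] and Lebl--Peters [LP11]. Their proofs count sign changes in a Newton diagram, and rely on the equation being real and linear. Multiplicities of lacunary polynomials along curves are estimated in [CGKPS13] for lines, and by Koiran--Skomra [KS20], who obtain $\frac52d^2n^2$ for a curve of degree $d$ and arbitrary exponents. Finally, if the units are not confined to a fixed group, Fermat equations in $n$ terms do have solutions with exponent about $n^2/4$, by an identity of Molluzzo, see [NS79].

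The proof of (0.2) counts the zeros of a Wronskian on the whole curve. We show instead that the Wronskian has no zero in one small disc. For a power series $h=\sum h_pz^p$, set $\|h\|_r=\sum|h_p|\,r^p$.

\begin{stmt}{0.8. Theorem}
Let $u_1,\ldots,u_n$ be holomorphic functions without zeros near the closed unit disc. Assume that for $i\ne j$
\[
\frac{u_j'}{u_j}-\frac{u_i'}{u_i}=d_{ij}\,g_{ij},\qquad
d_{ij}\in\bC^*,\quad g_{ij}(0)=1,\quad\|g_{ij}'\|_1\le\frac14,
\tag{a}
\]
and that
\[
\sum_{j\ne i}\frac1{|d_{ij}|}\le\frac1{500},\qquad1\le i\le n.
\tag{b}
\]
Then the Wronskian $W(u_1,\ldots,u_n)$ has no zero in the disc $|z|<1/2$.
\end{stmt}

Three classical ideas enter the proof, and they are set up in \S\,1. We eliminate the functions one at a time by Darboux transformations [Cru55]. Each step loses a derivative, and we absorb this loss on shrinking discs, with weights of the type used by Nagumo [Nag42] and Nishida [Nis77] for the Cauchy--Kovalevskaya theorem. The losses must not add up along a chain of neighbouring exponents. We prevent this by eliminating the functions in the order of a Leja sequence [Lej57] for the kernel $1/|d_{ij}|$. Theorem 0.8 is proved in \S\,2 and applied to monomials in \S\,3. Optimality and the limits of the method are discussed in \S\,4.

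\sect{1. Preliminaries on Wronskians and majorant norms}

\subsect{1.A. Darboux transformations}

Let $u_1,\ldots,u_n$ be invertible holomorphic germs at $0\in\bC$. Put $\theta_j^0=u_j'/u_j$. Upper indices will count the steps of an elimination. Once the germs $\theta_j^k$, $j>k$, are defined, we write
\[
\delta_{ij}^k=\theta_j^k-\theta_i^k,\qquad k<i<j.
\tag{1.1}
\]
We say that step $k$ can be performed if the previous steps can, and if $\delta_{kj}^{k-1}(0)\ne0$ for all $j>k$. In that case we set
\[
\theta_j^k=\theta_j^{k-1}+\frac{(\delta_{kj}^{k-1})'}{\delta_{kj}^{k-1}},\qquad j>k.
\tag{1.2}
\]

\begin{stmt}{1.3. Lemma}
{\rm(a)} If step $k$ can be performed, then for $k<i<j$
\[
\delta_{ij}^k=\delta_{ij}^{k-1}+\frac1{\delta_{ki}^{k-1}}
\bigg((\delta_{ij}^{k-1})'-\frac{(\delta_{kj}^{k-1})'}{\delta_{kj}^{k-1}}\,\delta_{ij}^{k-1}\bigg).
\]
{\rm(b)} If steps $1,\ldots,n-1$ can be performed, then
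\[
W(u_1,\ldots,u_n)=u_1\cdots u_n\prod_{1\le k<j\le n}\delta_{kj}^{k-1}.
\]
\end{stmt}

\begin{proof}
(a) Omit the upper index $k-1$. By (1.2) and the identity $\delta_{ki}=\delta_{kj}-\delta_{ij}$,
\[
\delta_{ij}^k-\delta_{ij}
=\frac{\delta_{kj}'}{\delta_{kj}}-\frac{\delta_{ki}'}{\delta_{ki}}
=\frac{\delta_{ij}'\,\delta_{kj}-\delta_{kj}'\,\delta_{ij}}{\delta_{ki}\,\delta_{kj}}.
\]

(b) For an invertible germ $f_1$ and $D=\frac d{dz}-f_1'/f_1$, the homogeneity of the Wronskian gives
\[
W(f_1,\ldots,f_p)=f_1^{\,p}\,W\big((f_2/f_1)',\ldots,(f_p/f_1)'\big)=f_1\,W(Df_2,\ldots,Df_p).
\]
Put $u_{j,0}=u_j$, and $u_{j,k}=\delta_{kj}^{k-1}u_{j,k-1}$ for $j>k$. By (1.2), the logarithmic derivative of $u_{j,k}$ is $\theta_j^k$. Hence $u_{j,k}=(\frac d{dz}-\theta_k^{k-1})u_{j,k-1}$. Repeated use of the identity above yields $W(u_1,\ldots,u_n)=\prod_ju_{j,j-1}$, as claimed.
\end{proof}

\subsect{1.B. Majorant norms}

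We allow $\|h\|_r$ to be infinite. These norms are submultiplicative and non decreasing in $r$, and $\|h\|_r$ bounds $|h|$ on $|z|\le r$. The inequality $r^p+\nu pr^{p-1}\le(r+\nu)^p$ gives, for $\nu>0$,
\[
\|h\|_r+\nu\,\|h'\|_r\le\|h\|_{r+\nu}.
\tag{1.4}
\]
In particular
\[
\|h+v\,h'\|_r\le\|h\|_{r+\nu}\qquad\hbox{whenever }\|v\|_r\le\nu.
\tag{1.5}
\]
Thus the operator $1+v\frac d{dz}$ costs a small decrease of the radius, and no multiplicative constant.

\subsect{1.C. Leja ordering}

\begin{stmt}{1.6. Lemma}
Let $\nu_{ij}=\nu_{ji}>0$ be given for $1\le i\ne j\le n$. After a renumbering of the indices, the numbers $t_i=\sum_{l<i}\nu_{li}$ satisfy
\[
t_i-t_k\ge\sum_{k\le l<i}\nu_{li},\qquad1\le k<i\le n.
\]
\end{stmt}

\begin{proof}
Choose the first index arbitrarily. When $k-1$ indices have been chosen and labelled $1,\ldots,k-1$, take as $k$-th index one that minimizes $j\mapsto\sum_{l<k}\nu_{lj}$ among those remaining. For $i>k$ we then have $\sum_{l<k}\nu_{li}\ge t_k$. Add $\sum_{k\le l<i}\nu_{li}$ to both sides.
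\end{proof}

\sect{2. Non vanishing of the Wronskian}

This section proves Theorem 0.8. Its hypotheses and its conclusion do not depend on the order of the $u_j$.

\subsect{2.A. The inductive estimate}

Set $\nu_{ij}=2/|d_{ij}|$, and number the functions as in Lemma 1.6. By 0.8\,(b) we have $t_i\le1/250$. Hence the radii $\rho_i=1-101\,t_i$ satisfy
\[
1=\rho_1>\cdots>\rho_n>\frac12,\qquad
\rho_k-\rho_i\ge101\sum_{k\le l<i}\nu_{li}\quad(k<i).
\tag{2.1}
\]

\begin{stmt}{2.2. Proposition}
Let $1\le i<n$. Steps $1,\ldots,i-1$ can be performed, and for every $j>i$ the germ $\gamma_{ij}=\delta_{ij}^{i-1}/d_{ij}$ satisfies
\[
\|\gamma_{ij}-1\|_r\le\frac12,\qquad
\|\gamma_{ij}'\|_r\le(\rho_i-r)^{-1/2},\qquad0\le r<\rho_i.
\]
\end{stmt}

The first inequality shows that $\gamma_{ij}$ is holomorphic and has no zero on $|z|<\rho_i$. In particular, step $i$ can be performed as well. Theorem 0.8 therefore follows from Proposition 2.2 and Lemma 1.3\,(b).

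We prove the proposition by induction on $i$, and assume it for all $k<i$. The first $i-1$ steps can then be performed. Let $k<i$ and $l>k$, and put $\lambda_{kl}=\gamma_{kl}'/\gamma_{kl}$. For $0\le r<\rho_k$ we have
\[
\Big\|\frac1{\gamma_{kl}}\Big\|_r\le2,\qquad
\|\lambda_{kl}\|_r\le\frac2{(\rho_k-r)^{1/2}},\qquad
\|\lambda_{kl}'\|_r\le\frac6{(\rho_k-r)^{3/2}}.
\tag{2.3}
\]
The first bound comes from the geometric series, and it implies the second. The third follows from (1.4) with $\nu=(\rho_k-r)/2$, since $2^{5/2}<6$.

\subsect{2.B. Choice of the intermediate radii}

Fix $j>i$ and $0\le r<\rho_i$, and put $s=\rho_i-r\in{}]0,1]$. We use the notation
\[
\nu_k=\nu_{ki}\quad(1\le k<i),\qquad
m_k=\sum_{k\le l<i}\nu_l\quad(1\le k\le i),
\]
so that $m_i=0$. After step $k$ we shall measure functions at the radius
\[
r_k=r+m_{k+1},\qquad0\le k<i.
\]
Thus $r_{k-1}=r_k+\nu_k$ and $r_{i-1}=r$. By (2.1) we have $\rho_i+101\,m_1\le1$, which gives $r_0\le1$ and $s+100\,m_1\le1$. For $1\le k<i$, (2.1) also shows that the margin $s_k=\rho_k-r_k$ satisfies
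\[
s+100\,m_k\le s_k\le1.
\tag{2.4}
\]
Since $\nu_k=m_k-m_{k+1}$, we get for every $p>0$
\[
\sum_{k<i}\nu_k\,s_k^{-p}
\le\sum_{k<i}\int_{m_{k+1}}^{m_k}\frac{d\tau}{(s+100\tau)^p}
=\int_0^{m_1}\frac{d\tau}{(s+100\tau)^p}.
\]
The values $p=1/2$ and $p=3/2$ give
\[
\sum_{k<i}\nu_k\,s_k^{-1/2}\le\frac1{50},\qquad
\sum_{k<i}\nu_k\,s_k^{-3/2}\le\frac1{50\sqrt s}.
\tag{2.5}
\]

\subsect{2.C. End of the proof of Proposition 2.2}

For $0\le k<i$ set
\[
h_k=\delta_{ij}^k/d_{ij},\qquad A_k=\|h_k-1\|_{r_k},\qquad B_k=\|h_k'\|_{r_k}.
\]
We have $h_0=g_{ij}$ and $h_{i-1}=\gamma_{ij}$. As $h_0(0)=1$ and $r_0\le1$, assumption 0.8\,(a) gives $A_0\le1/4$ and $B_0\le1/4$.

Let $1\le k<i$, and write $h=h_{k-1}$, $v=1/\delta_{ki}^{k-1}$, $\alpha=\lambda_{ki}$, $\beta=\lambda_{kj}$. Then $v'=-\alpha v$. Lemma 1.3\,(a) and its derivative read
\[
\begin{aligned}
h_k-1&=\big((h-1)+v\,h'\big)-v\beta\,h,\\
h_k'&=\big(h'+v\,h''\big)-v(\alpha+\beta)\,h'+v(\alpha\beta-\beta')\,h.
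\end{aligned}
\tag{2.6}
\]
At the radius $r_k$, the bounds (2.3) become
\[
\|v\|_{r_k}\le\nu_k,\qquad
\|\alpha\|_{r_k},\ \|\beta\|_{r_k}\le2s_k^{-1/2},\qquad
\|\beta'\|_{r_k}\le6s_k^{-3/2}.
\]
By (1.5), the first brackets in the two lines of (2.6) have norms at most $A_{k-1}$ and $B_{k-1}$ respectively. The first line therefore gives
\[
1+A_k\le(1+A_{k-1})\big(1+2\nu_ks_k^{-1/2}\big).
\]
By (2.5), it follows that
\[
1+A_k\le\frac54\,e^{2/50}<\frac32,\qquad0\le k<i.
\tag{2.7}
\]
In particular $\|h\|_{r_k}\le3/2$. Since $s_k\le1$, we also have $\|\alpha\beta-\beta'\|_{r_k}\le10\,s_k^{-3/2}$. The second line of (2.6) now yields
\[
B_k\le B_{k-1}\big(1+4\nu_ks_k^{-1/2}\big)+15\,\nu_ks_k^{-3/2}.
\]
We iterate this inequality and use (2.5) and $s\le1$. The result is
\[
B_{i-1}\le e^{4/50}\Big(\frac14+\frac{15}{50\sqrt s}\Big)\le\frac1{\sqrt s}.
\tag{2.8}
\]
As $r_{i-1}=r$, estimates (2.7) and (2.8) are the two assertions of Proposition 2.2. The case $i=1$ is included, all sums being empty. This completes the induction and the proof of Theorem 0.8.\qed

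\sect{3. Monomials along a curve}

\subsect{3.A. Exponential sums along an analytic arc}

We begin with a local statement. The arc need not be algebraic, and the exponents need not be integers.

\begin{stmt}{3.1. Proposition}
Let $\varphi_1,\varphi_2$ be holomorphic on the disc $|\zeta|<R$, with $|\varphi_1'|,|\varphi_2'|\le M$. For $a\in\bR^2$ put $\varphi_a=a'\varphi_1+a''\varphi_2$, and assume that $|\varphi_a'(0)|\ge\kappa|a|$ for all $a$, where $\kappa>0$. Let $a_1,\ldots,a_n\in\bR^2$ be distinct points such that
\[
\sum_{j\ne i}\frac1{|a_j-a_i|}\le\frac{\kappa^2R}{5000\,M},\qquad1\le i\le n.
\]
Then the Wronskian of the functions $\exp\varphi_{a_j}$ does not vanish at $0$.
\end{stmt}

\begin{proof}
The choice $a=(1,0)$ shows that $\kappa\le M$, so $\sigma=\kappa/(10M)$ is at most $1/10$. We apply Theorem 0.8 to $u_j(z)=\exp\varphi_{a_j}(\sigma Rz)$. With $a=a_j-a_i$, we have
\[
d_{ij}=\sigma R\,\varphi_a'(0),\qquad
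g_{ij}(z)=\varphi_a'(\sigma Rz)/\varphi_a'(0).
\]
By Cauchy's inequalities, the $p$-th Taylor coefficient of $\varphi_a'$ has modulus at most $2M|a|R^{-p}$. Hence
\[
\|g_{ij}'\|_1\le\frac{2M}\kappa\sum_{p\ge1}p\,\sigma^p
=\frac1{5(1-\sigma)^2}\le\frac{20}{81}<\frac14.
\]
Moreover $|d_{ij}|\ge\kappa^2R\,|a|/(10M)$, and this gives 0.8\,(b).
\end{proof}

\begin{stmt}{3.2. Lemma}
If $a_1,\ldots,a_n\in\bR^2$ satisfy $|a_j-a_i|\ge L>0$ for all $i\ne j$, then for every $i$
\[
\sum_{j\ne i}\frac1{|a_j-a_i|}\le\frac{6\sqrt n}L.
\]
\end{stmt}

\begin{proof}
The open squares of side $L$ centred at the $a_j$ are disjoint. If the $l$-th nearest neighbour of $a_i$ lies at distance $T\ge L$, a comparison of areas gives $lL^2\le(2T+L)^2\le9T^2$. Thus $1/T\le3/(L\sqrt l)$, and it remains to sum over $l<n$.
\end{proof}

\subsect{3.B. Proof of Theorem 0.5 and of the bounds in Corollary 0.6}

The quotient $(dy/y)/(dx/x)$ is a rational function on $Y$. If it were constant, a comparison of residues at a zero of $x$ would show that this constant is rational. Some monomial $e_a$ with $a\ne0$ would then be constant, contrary to 0.4. The quotient is therefore an open map, and $\Omega$ is open and dense.

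Near a point of $\Omega$, choose a local coordinate and branches $\varphi_1=\log x$, $\varphi_2=\log y$. Their derivatives are linearly independent over $\bR$. By continuity, the hypotheses of Proposition 3.1 hold at all nearby points with the same $R,M,\kappa$, after a translation of the coordinate. Finitely many such neighbourhoods cover $K$. For a suitable $c>0$, the Wronskian of $e_{a_1},\ldots,e_{a_n}$ thus has no zero on $K$. In other words, the $(n-1)$-jets of these functions are linearly independent at each point of $K$. This is Theorem 0.5.\qed

Now let $c$ be the constant attached to a single point of $\Omega$. The divisors of $x$ and $y$ are linearly independent, and $\deg e_a=\frac12\sum_{P\in Y}|\mathop{\rm ord}_P e_a|$. Hence there are constants $b_1,b_2>0$ such that
\[
b_1|a|\le\deg e_a\le b_2|a|,\qquad a\in\bZ^2.
\tag{3.3}
\]
If the monomials $u_j=e_{a_j}$ are linearly dependent, Theorem 0.5 provides an index $i$ with
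\[
\sum_{j\ne i}\frac1{|a_j-a_i|}>c.
\tag{3.4}
\]
The harmonic mean in 0.6\,(a) is then at most $b_2(n-1)/c$. By Lemma 3.2, the smallest distance $L$ between two exponents satisfies $L<6\sqrt n/c$, and (3.3) gives 0.6\,(b). In case (c) the exponents lie in $k\bZ^2$, so that $k\le L$.\qed

\subsect{3.C. Proof of the lower bound in Corollary 0.7}

Let $V=\{f=0\}\subset(\bC^*)^m$ and $f_l=z_l\,\partial f/\partial z_l$. Since $f$ is irreducible, one of the $f_l$, say $f_2$, does not vanish identically on $V$.

We claim that some quotient $f_l/f_2$ is non constant on $V$. Otherwise, for each $l$ there is a constant $\lambda_l$ such that $f$ divides $f_l-\lambda_lf_2$. The exponents of the latter polynomial are among those of $f$. By the additivity of Newton polytopes, the quotient is a constant $\mu_l$. Every exponent $(\alpha_1,\ldots,\alpha_m)$ of $f$ then satisfies $\alpha_l=\lambda_l\alpha_2+\mu_l$ for all $l$. The exponents would thus lie on a line, and the claim follows.

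We may assume that $f_1/f_2$ is non constant. Choose a point of $V$ where $f_2\ne0$ and $f_1/f_2\notin\bR$. Near this point, $V$ is a graph
\[
\log z_2=\psi(\log z_1,w),\qquad w=(z_3,\ldots,z_m),
\]
and the derivative of $\psi$ in its first variable is $-f_1/f_2$. Proposition 3.1 applies to the arcs $w={\rm const}$, with constants that are uniform for $w$ in a small open set $U$. Let $c'>0$ be the resulting value of $\kappa^2R/(5000M)$.

Suppose that $F\ne0$ has $n$ terms and that $f$ divides $F(z_1^k,\ldots,z_m^k)$. Write
\[
F(z_1^k,\ldots,z_m^k)=\sum_{a\in E}F_a(w)\,z_1^{a'}z_2^{a''},\qquad
E\subset k\bZ^2,\quad|E|\le n.
\]
Pick $w\in U$ at which the $F_a(w)$ are not all zero. The monomials with exponents in $E$ are linearly dependent on the corresponding arc. Proposition 3.1 and Lemma 3.2 give $6\sqrt n/k>c'$, that is, $n>(c'k/6)^2$.\qed

\sect{4. Optimality and limits of the method}

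\subsect{4.A. Relations given by a dimension count}

Put $e=\deg x+\deg y\ge2$.

\begin{stmt}{4.1. Proposition}
If $k\ge1$ and $q\ge ke$ are integers, the $q^2$ monomials $x^{ka'}y^{ka''}$, $0\le a',a''<q$, are linearly dependent.
\end{stmt}

\begin{proof}
Their poles are bounded by one effective divisor, of degree $k(q-1)e$. They therefore span a space of dimension at most $k(q-1)e+1\le q(q-1)+1<q^2$.
\end{proof}

Let $n\ge e^2$, and take $q=\lfloor\sqrt n\rfloor$, $k=\lfloor q/e\rfloor$. Complete the family of Proposition 4.1 to $n$ distinct monomials with exponents in $k\bZ^2$. They are linearly dependent, and $k$ has order $\sqrt n$. By (3.3), all their ratios have degree at least $b_1k$. By Lemma 3.2, every harmonic mean in 0.6\,(a) is at least $b_1k(n-1)/(6\sqrt n)$, which has order $n$. This proves the last assertion of Corollary 0.6.

For the upper bound in Corollary 0.7, let $Y$ be the smooth projective model of $\{f=0\}$, and let $x,y$ be the two coordinates. Proposition 4.1 with $q=ke$ gives $N_f(k)\le e^2k^2$.

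\subsect{4.B. What remains of Problem 0.3}

\begin{rem}{4.2. Remark}
Theorem 0.5 does give a linear bound for the maximum in (0.2) when the exponents are spread out. Consider $n$ linearly dependent monomials, and let $H=\max|a_j-a_i|$. Let $N_i(T)$ be the number of $j\ne i$ with $|a_j-a_i|\le T$. Assume that $N_i(T)\le An(T/H)^p$ for all $i$ and all $T\le H$, with $p>1$. Then (3.4) gives, for some $i$,
\[
c<\int_0^\infty\frac{N_i(T)}{T^2}\,dT\le\Big(\frac A{p-1}+1\Big)\frac nH,
\]
so that $H=O(n)$ for fixed $A$ and $p$. On the other hand, (3.4) holds trivially when two exponents are at distance less than $1/c$. Our argument gives no information on relations made of tight clusters lying far apart.
\end{rem}

\begin{rem}{4.3. Remark}
The restriction to two generators enters through the inequality $|\varphi_a'(0)|\ge\kappa|a|$. With $r\ge3$ generators, the real linear map $a\mapsto\varphi_a'(0)$ from $\bR^r$ to $\bC$ has a kernel, and hypothesis 0.8\,(a) can fail. The critical exponent changes as well: the dimension count of \S\,4.A produces relations between $n$ distinct $k$-th powers with $k$ of order $n^{1-1/r}$. A positive answer to Problem 0.3 would show that this order is optimal for every $r$. Corollary 0.6 proves it for $r=2$.
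\end{rem}

\begin{thebibliography}{CGKPS13}

\bibitem[BB94]{BB94} Browkin, J., Brzezi\'nski, J.: \emph{Some remarks on the $abc$-conjecture.} Math.\ Comp.\ {\bf 62} (1994), 931--939.

\bibitem[BM86]{BM86} Brownawell, W.D., Masser, D.W.: \emph{Vanishing sums in function fields.} Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf 100} (1986), 427--434.

\bibitem[CGKPS13]{CGKPS13} Chattopadhyay, A., Grenet, B., Koiran, P., Portier, N., Strozecki, Y.: \emph{Factoring bivariate lacunary polynomials without heights.} Proceedings of ISSAC 2013, ACM (2013), 141--148.

\bibitem[Cru55]{Cru55} Crum, M.M.: \emph{Associated Sturm-Liouville systems.} Quart.\ J.\ Math.\ Oxford (2) {\bf 6} (1955), 121--127.

\bibitem[DKR03]{DKR03} D'Angelo, J.P., Kos, \v S., Riehl, E.: \emph{A sharp bound for the degree of proper monomial mappings between balls.} J.\ Geom.\ Anal.\ {\bf 13} (2003), 581--593.

\bibitem[KS20]{KS20} Koiran, P., Skomra, M.: \emph{Intersection multiplicity of a sparse curve and a low-degree curve.} J.\ Pure Appl.\ Algebra {\bf 224} (2020), 106279.

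\bibitem[LP11]{LP11} Lebl, J., Peters, H.: \emph{Polynomials constant on a hyperplane and CR maps of hyperquadrics.} Mosc.\ Math.\ J.\ {\bf 11} (2011), 285--315.

\bibitem[Lej57]{Lej57} Leja, F.: \emph{Sur certaines suites li\'ees aux ensembles plans et leur application \`a la repr\'esentation conforme.} Ann.\ Polon.\ Math.\ {\bf 4} (1957), 8--13.

\bibitem[Mik00]{Mik00} Mikhalkin, G.: \emph{Real algebraic curves, the moment map and amoebas.} Ann.\ of Math.\ (2) {\bf 151} (2000), 309--326.

\bibitem[Nag42]{Nag42} Nagumo, M.: \emph{\"Uber das Anfangswertproblem partieller Differentialgleichungen.} Japan.\ J.\ Math.\ {\bf 18} (1942), 41--47.

\bibitem[NS79]{NS79} Newman, D.J., Slater, M.: \emph{Waring's problem for the ring of polynomials.} J.\ Number Theory {\bf 11} (1979), 477--487.

\bibitem[Nis77]{Nis77} Nishida, T.: \emph{A note on a theorem of Nirenberg.} J.\ Differential Geom.\ {\bf 12} (1977), 629--633.

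\bibitem[Vol85]{Vol85} Voloch, J.F.: \emph{Diagonal equations over function fields.} Bol.\ Soc.\ Brasil.\ Mat.\ {\bf 16} (1985), 29--39.

\end{thebibliography}

\end{document}
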